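\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\Hloc}{\mathrm{H}^1_{\mathrm{loc}}}
\newcommand{\Hc}{\mathrm{H}^1_{\mathrm{c}}}
\newcommand{\Ran}{\operatorname{Range}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\LARGE Exact localization of far field data and a\\[6pt] monotone indicator function for crack networks}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.} We study the imaging of a network $\Gamma$ of sound hard cracks, with connected complement, from its far field operator at one frequency. We show that an explicit formula converts these data into the far field operator that $\Gamma\cap E$ would produce alone, where $E$ is any compact window chosen by the observer. No wavenumber is excluded, and the cracks may branch and cross the boundary of the window. The sum of the phases of the eigenvalues of this operator is an indicator function which depends only on $\Gamma\cap E$ and increases with it. For separated flat cracks it is comparable to the classical crack density, uniformly in the number of cracks, and we compute the exact constant in the dilute limit. The same operator counts the relative transmission eigenvalues of Audibert, Chesnel, Haddar and Napal, with multiplicities and without exceptional values.

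\section{Introduction}

We are concerned with the assessment of a network of sound hard cracks from acoustic far field measurements. Isolated cracks can be recovered by sampling methods \cite{KR,BH}. In a dense network the responses of the cracks are mixed by multiple scattering, and a more realistic aim is to measure how damaged a given region is. One would like a number, computed from the data at a single frequency, which ignores the cracks outside the region, grows when cracks appear inside it, and can be compared with their density.

Audibert, Chesnel, Haddar and Napal \cite{ACHN} approached this question by combining an artificial obstacle $\Om$, in the spirit of \cite{ACH18}, with the generalized linear sampling method \cite{AH}. Their first result (Theorems 3.7 and 3.8 of the arXiv version) detects from multi-frequency data the Relative Transmission Eigenvalues (RTEs), which are the eigenvalues of the Laplacian in the cracked domain $\Om\setminus\Gamma$. Their second result (Theorem 4.3) decides at a fixed wavenumber $k$ whether $\Om$ contains a crack. In both, $\Gamma$ lies on a smooth hypersurface and stays away from $\partial\Om$, and the analysis uses the injectivity of a Herglotz operator. The Dirichlet eigenvalues of $\Om$ are excluded, together with the relative non scattering eigenvalues in the first result and the RTEs in the second. For the fixed frequency indicator, they leave open both monotonicity and the link with the density of cracks.

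Several other works are close to this question. Audibert, Haddar and Pourre \cite{AHP} obtain quantitative fixed frequency indicators for heterogeneous media from a modified background with a single non zero eigenvalue. Monotonicity methods characterize the shape of a crack through operator inequalities, in scattering \cite{DFS,Fur} and, for unions of Lipschitz hypersurfaces, in the conductivity problem \cite{GV}. At positive frequency such inequalities hold up to finitely many eigenvalues \cite{HPS,GH}; indicators built from the eigenvalues of the test operator are proposed in \cite{BDZ}. Griesmaier and Sch\"atzle \cite{GS} approximately split the far field operator of well separated penetrable scatterers into those of the components. To our knowledge, none of these works removes exactly from the data the part of a network lying outside a region.

We prove that this can be done. Let $F_\Gamma$ be the far field operator of $\Gamma$ and let $A_\Om$ be the Gram operator of plane waves in $\mH^1(\Om)$. If $\Gamma$ and $\Gamma\cup\Omb$ have connected complements, then for every $k>0$
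\begin{equation}\label{Intro}
F_{\Gamma\cap\Omb}=\lim_{t\to\infty}\,\lim_{\eps\to0}\ F_\Gamma\,(F_\Gamma+tA_\Om+\eps I)^{-1}(tA_\Om+\eps I).
\end{equation}
This covers the geometry of \cite{ACHN}, as well as convex windows cutting through disjoint straight cracks. Applying the construction twice gives $F_{\Gamma\cap E}$ for an arbitrary compact set $E$ (Theorem \ref{ThMain}). If the cracks enclose cells, it is enough that $\partial E$ avoid them, and this condition cannot be dropped (Theorem \ref{ThCells}).

We then take as a new indicator the sum of the arguments of the eigenvalues of $F_{\Gamma\cap E}$. It is monotone with respect to $\Gamma\cap E$ at every frequency (Theorem \ref{ThMono}). For separated flat cracks of radii $\ell_j$ it is comparable to $\sum_j(k\ell_j)^d$ (Theorem \ref{ThDensity}), which up to normalization is the crack density of \cite{Bri,BO}. Finally, the data at the wavenumber $k$ give the number of RTEs below $k^2$ and the multiplicity of $k^2$ (Theorem \ref{ThRTE}). None of the restrictions of \cite{ACHN} listed above is needed.

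Some of the tools are classical. The expression in \eqref{Intro} is a parallel sum \cite{AD}, and the limit of parallel sums of positive operators in Proposition \ref{PropLimit} goes back to Anderson and Trapp \cite{AT} and Ando \cite{Ando}. Asking whether a far field can be radiated from $\Om$ is the idea of the range test \cite{PSK}. Variational and monotonicity properties of scattering phases appear in \cite{HR,Kato} and in the inside-outside duality \cite{EP,KL,ACH19}. Eigenvalues are counted by the index of a boundary form in \cite{Fri}. We also stress the scope of the results. Uniqueness theorems already show that a smooth crack is determined by its data; the interest of \eqref{Intro} is that it requires no reconstruction. We prove convergence as the noise vanishes, but we give no stability estimate and no numerical experiment.

Section 2 describes the direct problem and a representation of the far field operator. Section 3 contains the localization formulas. The indicator function is studied in Section 4 and the RTEs in Section 5. Two topological facts are proved in the appendix.

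\section{Setting of the problem}

Let $d\in\{2,3\}$ and $k>0$. We write $\Sp$ for the unit sphere of $\R^d$, $(\cdot,\cdot)$ for the inner product of $\mL^2(\Sp)$, and $B_R=B(0,R)$.

\begin{definition}\label{DefNet}
A crack network is a compact set $\Gamma$ for which there are a ball $B_R\supset\Gamma$ and finitely many disjoint Lipschitz domains $D_i\subset B_R\setminus\Gamma$ whose closures cover $B_R$. Its closed cells are the bounded components of $\R^d\setminus\Gamma$.
\end{definition}

\noindent Compact subsets of the boundary of a smooth bounded domain are networks. So are finite unions of segments in $\R^2$, or of polygons and discs in $\R^3$. A network has measure zero, its compact subsets are networks, and $\mH^1(B_R\setminus\Gamma)$ is compactly embedded in $\mL^2(B_R)$. \emph{Except in \S\ref{SecCells} and Proposition \ref{PropSmall}, we assume that there is no closed cell.} This property also passes to compact subsets.

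Let $\Hloc(\R^d\setminus\Gamma)$ be the space of functions which are in $\mH^1(B_R\setminus\Gamma)$ for all $R$, and $\Hc(\R^d\setminus\Gamma)$ the subspace of those with bounded support. Gradients are taken in $\R^d\setminus\Gamma$, and
\[
q(u,\varphi):=\int_{\R^d}\nabla u\cdot\nabla\overline{\varphi}-k^2u\,\overline{\varphi}\,dx .
\]
A function is \emph{radiating} if it solves the Helmholtz equation outside a compact set and satisfies the Sommerfeld condition. Its far field is defined by $u(r\theta)=\eta_d\,e^{ikr}r^{(1-d)/2}(u^\infty(\theta)+O(1/r))$, with $\eta_2=e^{i\pi/4}/\sqrt{8\pi k}$ and $\eta_3=1/(4\pi)$. We set $\gamma:=k|\eta_d|^2$. For $g\in\mL^2(\Sp)$, let $v_g(x):=\int_{\Sp}g(\theta)e^{ik\theta\cdot x}ds(\theta)$. The sound hard scattering problem reads
\begin{equation}\label{Direct}
\begin{array}{|l}
\mbox{Find a radiating }u_s\in\Hloc(\R^d\setminus\Gamma)\mbox{ such that}\\[2pt]
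q(v_g+u_s,\varphi)=0\quad\mbox{for all }\varphi\in\Hc(\R^d\setminus\Gamma),
\end{array}
\end{equation}
and the far field operator is $F_\Gamma\,g:=u_s^\infty$.

We recall the free space theory \cite{CK,McL}. If $f$ is a compactly supported continuous antilinear form on $\mH^1(\R^d)$, there is a unique radiating $h\in\Hloc(\R^d)$ with
\begin{equation}\label{Free}
q(h,\psi)=f(\psi)\quad\mbox{for all }\psi\in\Hc(\R^d),\qquad\mbox{and then}\qquad (h^\infty,g)=f(v_g).
\end{equation}
For $f$ supported in $B_R$ we have $\|h\|_{\mH^1(B_R)}\le C\|f\|$, and $\|h\|_{\mH^2(B_R)}\le C\|f\|_{\mL^2}$ if $f\in\mL^2$.

Since $\Gamma$ may have junctions, we define double layer potentials without using traces:
\[
X_\Gamma:=\{w\in\Hloc(\R^d\setminus\Gamma)\mbox{ radiating}\ |\ q(w,\psi)=0\mbox{ for all }\psi\in\Hc(\R^d)\}.
\]
This is a Hilbert space for the norm $\|w\|$ of $\mH^1(B_R\setminus\Gamma)$. If $\Gamma'\subset\Gamma$ is compact, $X_{\Gamma'}$ is a closed subspace of $X_\Gamma$. Weak differentiability being a local property, $w\in X_\Gamma$ belongs to $X_{\Gamma'}$ if and only if it is $\mH^1$ near each point of $\Gamma\setminus\Gamma'$. The operator $G:X_\Gamma\to\mL^2(\Sp)$, $Gw:=w^\infty$, is injective by the Rellich lemma and unique continuation. It is Hilbert--Schmidt because $\sup_\theta|Gw(\theta)|\le C\|w\|$.

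For $\varphi\in\Hc(\R^d\setminus\Gamma)$, set $\Pi\varphi:=\varphi-h$, where $h$ solves \eqref{Free} with $f=q(\varphi,\cdot)$. Then $\Pi\varphi$ is the only element of $X_\Gamma$ such that $\varphi-\Pi\varphi\in\Hloc(\R^d)$. In particular $\Pi(\chi w)=w$ if $w\in X_\Gamma$ and $\chi$ is a cut-off function equal to one near $\Gamma$. By \eqref{Free},
\begin{equation}\label{FarPi}
q(v_g,\varphi)=-(g,G\Pi\varphi).
\end{equation}
For radiating $u,u'\in\Hloc(\R^d\setminus\Gamma)$ and $R$ large, define
\[
a(u,u'):=\int_{B_R}\nabla u\cdot\nabla\overline{u'}-k^2u\,\overline{u'}\,dx-\int_{\partial B_R}\partial_ru\,\overline{u'}\,ds,
\qquad s(u,u'):=a(u,u')+i\gamma\,(u^\infty,u'^\infty).
\]
Green's formula and the radiation condition show that $a$ does not depend on $R$ and that $s$ is Hermitian. If $w\in X_\Gamma$ and $h\in\Hloc(\R^d)$ is radiating, a cut-off function $\chi$ equal to one on $B_R$ gives
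\begin{equation}\label{Ortho}
a(w,h)=q(w,\chi h)=0 .
\end{equation}
Hence $q(w,\varphi)=a(w,\Pi\varphi)$. As $\Pi$ is onto, \eqref{FarPi} shows that \eqref{Direct} is equivalent to
\begin{equation}\label{Var}
u_s\in X_\Gamma,\qquad a(u_s,w)=(g,Gw)\quad\mbox{for all }w\in X_\Gamma.
\end{equation}

\begin{lemma}\label{LemCoer}
For $\Lambda>0$ large enough, $b:=s+\Lambda(G\,\cdot,G\,\cdot)$ is an equivalent inner product on $X_\Gamma$.
\end{lemma}
\begin{proof}
Radiating solutions satisfy $\Re\int_{\partial B_R}\partial_rw\,\overline w\,ds\le0$ \cite[Lemma 2.1]{CM}. Therefore
\begin{equation}\label{Garding}
s(w,w)\ge\|w\|^2-(1+k^2)\|w\|^2_{\mL^2(B_R)} .
\end{equation}
The embedding in $\mL^2(B_R)$ is compact and $G$ is injective. The usual contradiction argument then gives $\|w\|^2_{\mL^2(B_R)}\le\eta\|w\|^2+C_\eta\|Gw\|^2$ for every $\eta>0$, and the result follows.
\end{proof}

\noindent We fix such a $\Lambda$. Adjoints and orthogonal projections in $X_\Gamma$ refer to $b$. Set
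\[
z:=\Lambda+i\gamma,\qquad \Psi(\tau):=\frac{\tau}{1-z\tau}\quad(\tau\ge0).
\]

\begin{proposition}\label{PropRep}
Let $\Gamma'\subset\Gamma$ be compact and let $P$ be the orthogonal projection onto $X_{\Gamma'}$. The scattering problem for $\Gamma'$ has a unique solution, and $F_{\Gamma'}=\Psi(GPG^*)$.
\end{proposition}
\begin{proof}
We have $a=b-z(G\,\cdot,G\,\cdot)$. So \eqref{Var}, written for $\Gamma'$, means that
\begin{equation}\label{Fixed}
u_s=PG^*(g+z\phi),\qquad \phi=Gu_s .
\end{equation}
With $T:=GPG^*$, this reduces to $(I-zT)\phi=Tg$. The operator $I-zT$ is invertible because $T$ is self-adjoint and $z\notin\R$.
\end{proof}

Let $T\ge0$ be of trace class, with positive eigenvalues $\tau_1\ge\tau_2\ge\dots$. The non zero eigenvalues of the normal operator $F'=\Psi(T)$ have arguments in $(0,\pi)$. We call them the \emph{phases} $\vartheta_1(F')\ge\vartheta_2(F')\ge\dots$ of $F'$. Finite lists are completed with zeros. The \emph{total phase} is
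\[
\sigma(F'):=\sum_{n\ge1}\vartheta_n(F').
\]
These numbers are read from $F'$, without knowledge of $\Lambda$. We have
\begin{equation}\label{Theta}
\vartheta_n(F')=\Theta(\tau_n),\qquad \Theta(\tau):=\arg(1-\overline z\tau),\qquad \Theta'(\tau)=\frac{\gamma}{|1-z\tau|^2}\in\Big(0,\frac{|z|^2}{\gamma}\Big].
\end{equation}
Let $\|\cdot\|_1$ be the trace norm. We have $\Psi(T)-\Psi(T')=(I-zT)^{-1}(T-T')(I-zT')^{-1}$, and $\sum_n|\tau_n-\tau_n'|\le\|T-T'\|_1$ (see \cite[Chapter 1]{Sim}). Since $G$ is Hilbert--Schmidt, we deduce the following property.
\begin{equation}\label{Cont}
\begin{array}{|l}
\mbox{If }0\le Q_m\le I\mbox{ and }Q_m\to Q\mbox{ strongly in }X_\Gamma,\mbox{ then }\Psi(GQ_mG^*)\to\Psi(GQG^*)\\[2pt]
\mbox{in trace norm, and the total phases converge.}
\end{array}
\end{equation}

\section{Localization of the data using parallel sums}

\subsection{Parallel sums with the far field operator}

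Write $F=F_\Gamma$. For a bounded self-adjoint operator $M\ge\eps I$ on $\mL^2(\Sp)$, with $\eps>0$, set
\[
F:M\ :=\ F(F+M)^{-1}M\ =\ M-M(F+M)^{-1}M .
\]

\begin{lemma}\label{LemPar}
The operator $F+M$ is invertible and
\[
F:M=\Psi(GQ_MG^*),\qquad\mbox{where }\ Q_M:=(I+G^*M^{-1}G)^{-1}.
\]
Moreover, let $c:=\cos(\vartheta_1(F)/2)>0$. If $\|F^\delta-F\|\le\delta\le c\,\eps/2$, then $F^\delta:M$ is well defined and $\|F^\delta:M-F:M\|\le 2c^{-2}\|M\|\,\delta/\eps$.
\end{lemma}
\begin{proof}
Let $\beta:=\vartheta_1(F)/2$. Since $F$ is normal, $\Re(e^{-i\beta}F)\ge0$. Hence $\Re(e^{-i\beta}(F+M))\ge cM$ and $\Re(e^{-i\beta}(F^\delta+M))\ge cM/2$. Both sums are thus invertible, with $\|M^{1/2}(F+M)^{-1}M^{1/2}\|\le1/c$ and the same bound with $2/c$ for $F^\delta$. The estimate follows from
\[
F^\delta:M-F:M=M(F^\delta+M)^{-1}(F^\delta-F)(F+M)^{-1}M .
\]
Given $g$, set $\tilde g:=(F+M)^{-1}Mg$ and $\phi:=F\tilde g=(F:M)g$, so that $\tilde g=g-M^{-1}\phi$. By \eqref{Fixed}, the scattered field $w$ associated with $\tilde g$ satisfies $w=G^*(g-M^{-1}Gw+z\phi)$. Thus $\phi=Gw=GQ_MG^*(g+z\phi)$, which is the announced identity.
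\end{proof}

\noindent The parallel sum therefore adds to \eqref{Var} the penalization $(M^{-1}Gw,Gw)$, which involves only the far field of $w$. In the limit this penalization becomes a constraint.

\begin{proposition}\label{PropLimit}
Let $A\ge0$ be bounded on $\mL^2(\Sp)$. Set $Y_A:=\{w\in X_\Gamma\,|\,Gw\in\Ran A^{1/2}\}$ and let $P_A$ be the orthogonal projection onto $\overline{Y_A}$. Then
\[
L_A(F):=\lim_{t\to\infty}\,\lim_{\eps\to0}\ F:(tA+\eps I)\ =\ \Psi(GP_AG^*).
\]
Both limits exist in trace norm, and the total phases converge.
\end{proposition}
\begin{proof}
The operators $Q_{t,\eps}:=Q_{tA+\eps I}$ lie between $0$ and $I$ and are nondecreasing in $t$ and in $\eps$. So the strong limits $Q_t:=\lim_{\eps\to0}Q_{t,\eps}$ and $Q_\infty:=\lim_{t\to\infty}Q_t$ exist. By \eqref{Cont}, it suffices to show that $Q_\infty=P_A$.

Fix $x\in X_\Gamma$. The number $b(Q_{t,\eps}x,x)$ is the maximum of
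\[
J_\eps(w):=2\Re b(x,w)-b(w,w)-((tA+\eps I)^{-1}Gw,Gw),
\]
and it is attained at $Q_{t,\eps}x$. By the spectral theorem, as $\eps\downarrow0$, $J_\eps(w)$ decreases to
\[
J_0(w):=2\Re b(x,w)-b(w,w)-p(w)/t,
\]
where $p(w)\in[0,\infty]$ is independent of $t$ and is finite exactly when $w\in Y_A$. Thus $b(Q_tx,x)\ge\sup J_0$. Conversely, for $\eps<\eps'$ we have $b(Q_{t,\eps}x,x)\le J_{\eps'}(Q_{t,\eps}x)$. Letting $\eps\to0$ and then $\eps'\to0$ gives $b(Q_tx,x)\le J_0(Q_tx)$. Hence $b(Q_tx,x)=\sup J_0$. Taking the supremum over $t$, we obtain
\[
b(Q_\infty x,x)=\sup_{w\in Y_A}\big(2\Re b(x,w)-b(w,w)\big)=b(P_Ax,x).\qedhere
\]
\end{proof}

\subsection{Computation of the local far field operator from the data}

Let $\Om$ be a bounded Lipschitz domain. Define $H_\Om:\mL^2(\Sp)\to\mH^1(\Om)$ by $H_\Om g=v_g|_\Om$, and set $A_\Om:=H_\Om^*H_\Om$. This is the integral operator with kernel
\[
(1+k^2\,\theta\cdot\theta')\int_\Om e^{ik(\theta'-\theta)\cdot x}\,dx .
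\]
We call \emph{pockets} the bounded components of $\R^d\setminus(\Gamma\cup\Omb)$, and we denote by $\widehat\Om$ the closure of the union of $\Om$ and the pockets. Proposition \ref{PropNoPocket} gives two common situations without pockets, one of which is the geometry of \cite{ACHN}.

\begin{lemma}\label{LemSand}
We have $X_{\Gamma\cap\Omb}\subset Y_{A_\Om}\subset X_{\Gamma\cap\widehat\Om}$.
\end{lemma}
\begin{proof}
By polar decomposition, $\Ran A_\Om^{1/2}=\Ran H_\Om^*$. By \eqref{Free} and the Riesz theorem, this is the set of far fields of the radiating $h\in\Hloc(\R^d)$ such that
\begin{equation}\label{Source}
|q(h,\psi)|\le C\|\psi\|_{\mH^1(\Om)}\qquad\mbox{for all }\psi\in\Hc(\R^d).
\end{equation}
Let $w\in X_{\Gamma\cap\Omb}$. Its restriction to $\R^d\setminus\Omb$ has an extension $h\in\Hloc(\R^d)$. Then $q(h,\psi)=q(h-w,\psi)$ is an integral over $\Om$, so \eqref{Source} holds and $w\in Y_{A_\Om}$.

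Conversely, let $w\in X_\Gamma$ and $Gw=h^\infty$ with $h$ as in \eqref{Source}. The Rellich lemma gives $w=h$ in the unbounded component of $\R^d\setminus(\Gamma\cup\Omb)$, hence almost everywhere outside $\widehat\Om$. So $w$ is $\mH^1$ near each point of $\Gamma\setminus\widehat\Om$.
\end{proof}

\noindent We can now state the main result. As usual, $|F'|:=(F'^*F')^{1/2}$.

\begin{theorem}\label{ThMain}
Let $\Gamma$ be a crack network without closed cells, let $k>0$ be arbitrary, and let $F=F_\Gamma$.
\begin{itemize}
\item[i)] If $\Om$ is a bounded Lipschitz domain without pockets, then $L_{A_\Om}(F)=F_{\Gamma\cap\Omb}$. For noisy data with $\|F^\delta-F\|\le\delta$, we have in operator norm
\[
\lim_{t\to\infty}\,\lim_{\delta\to0}\ F^\delta:(tA_\Om+\sqrt\delta\,I)=F_{\Gamma\cap\Omb}.
\]
\item[ii)] Let $E\subset\R^d$ be any compact set. For $r>0$, cover $E$ by finitely many open balls $\Om_j$ of radius $r$ centred in $E$, and set $A^r:=\sum_j|L_{A_{\Om_j}}(F)|$. Then
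\[
\lim_{r\to0}L_{A^r}(F)=F_{\Gamma\cap E}
\]
in trace norm, and the total phases converge.
\end{itemize}
\end{theorem}
\begin{proof}
$i)$ Here $\widehat\Om=\Omb$, so $Y_{A_\Om}=X_{\Gamma\cap\Omb}$ by Lemma \ref{LemSand}. Propositions \ref{PropLimit} and \ref{PropRep} give the first claim. For fixed $t$, Lemma \ref{LemPar} shows that the error caused by the noise is $O(\sqrt\delta)$.

$ii)$ Write $Y_j:=Y_{A_{\Om_j}}$ and $P_j:=P_{A_{\Om_j}}$. On bounded intervals, $|\Psi(\tau)|$ lies between two positive multiples of $\tau$. Hence $A^r$ lies between two positive multiples of $\sum_jGP_jG^*=SS^*$, where $S(x_j)_j:=G\sum_jP_jx_j$. By the range inclusion lemma of Douglas \cite{Dou}, $\Ran(A^r)^{1/2}=\Ran S$. As $G$ is injective,
\[
Y_{A^r}=\sum_j\overline{Y_j}.
\]
Choose $\chi_j\in C_0^\infty(\Om_j)$ with $\sum_j\chi_j=1$ near $E$. Every $w\in X_{\Gamma\cap E}$ equals $\sum_j\Pi(\chi_jw)$, and $\Pi(\chi_jw)\in X_{\Gamma\cap\Omb_j}\subset Y_j$. On the other hand, let $E_\rho:=\{x\,|\,\mathrm{dist}(x,E)\le\rho\}$. For fixed $\rho>0$ and $r$ small, Proposition \ref{PropSmall} gives $\widehat\Om_j\subset E_\rho$ for all $j$. By Lemma \ref{LemSand},
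\begin{equation}\label{Squeeze}
X_{\Gamma\cap E}\subset\overline{Y_{A^r}}\subset X_{\Gamma\cap E_\rho}.
\end{equation}
As $\rho\downarrow0$, the spaces on the right decrease to $X_{\Gamma\cap E}$. Therefore $P_{A^r}$ converges strongly to the projection onto $X_{\Gamma\cap E}$. We conclude with \eqref{Cont} and Proposition \ref{PropRep}.
\end{proof}

\subsection{Networks with closed cells}\label{SecCells}

Now let $\Gamma$ be any network. Denote by $\mathcal U$ the unbounded component of $\R^d\setminus\Gamma$ and by $O$ the union of the closed cells. The operator $F_\Gamma$ is defined by Problem \eqref{Direct} posed in $\mathcal U$. Some restriction on the window is then unavoidable. Indeed, a crack placed inside a closed sphere does not alter the data, while it alters $F_{\Gamma\cap E}$ if $E$ is a ball which contains the crack and lies inside the sphere.

\begin{theorem}\label{ThCells}
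Statement $ii)$ of Theorem \ref{ThMain} holds for every network, every $k>0$ and every compact set $E$ such that $\partial E\cap\overline O=\emptyset$.
\end{theorem}
\begin{proof}
We first adapt the functional setting. Let $\mathcal L$ be the closure in $\mH^1(O)$ of the restrictions of functions of $\mH^1(\R^d)$. Set $X':=\{w\in X_\Gamma\,|\,w|_O\in\mathcal L\}$ and $N:=X'\cap\ker G$. An element $n\in N$ vanishes in $\mathcal U$ and satisfies $q(n,\psi)=0$ for $\psi\in\mH^1(\R^d)$. By density, $a(n,w)=a(w,n)=0$ for all $w\in X'$. So $N$ has finite dimension by \eqref{Garding}, and $a$, $s$, $G$ pass to $X'/N$, where $G$ is injective. Lemma \ref{LemCoer} holds on $X'/N$, as one sees by identifying it with a closed complement of $N$. The map $\Pi$ sends the zero extensions of functions of $\Hc(\mathcal U)$ into $X'$. Hence the solution of \eqref{Var} in $X'/N$ coincides in $\mathcal U$ with the scattered field, which is unique by the Rellich lemma. Thus $F=\Psi(GG^*)$, and Lemma \ref{LemPar}, Proposition \ref{PropLimit} and the identity $Y_{A^r}=\sum_j\overline{Y_j}$ hold in $X'/N$.

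By assumption $O=O_1\cup O_2$, where $\overline{O_1}$ is in the interior of $E$ and $\overline{O_2}\cap E_{\rho_0}=\emptyset$ for some $\rho_0>0$. Let $0\le\rho\le\rho_0$. Each component of $O_1$ is a closed cell of $\Gamma\cap E_\rho$. There are no others, since the closure of such a cell is a connected subset of $\overline O$ which meets $E_\rho$. So the analogue of $X'$ for the network $\Gamma\cap E_\rho$ is $X'_\rho:=X'\cap X_{\Gamma\cap E_\rho}$. As in Proposition \ref{PropRep}, $F_{\Gamma\cap E}=\Psi(GPG^*)$, where $P$ is the projection onto the closed subspace $(X'_0+N)/N$.

Next we prove \eqref{Squeeze} modulo $N$, with $X'_0$ and $X'_\rho$ as outer terms. The proof of the first inclusion is unchanged, because $\mathcal L$ is stable under multiplication by the $\chi_j$. For the second one, let $w\in X'$ satisfy $Gw=h^\infty$, with $h$ as in \eqref{Source} for $\Om_j$. For $r$ small, Proposition \ref{PropSmall} gives $w=h$ in $\mathcal U\setminus E_\rho$. Define $w'$ by replacing $w$ with $h$ in $O_2$. Almost everywhere, $w'=h$ outside $E_\rho$ and $w'=w$ outside $\overline{O_2}$. These two open sets cover $\R^d$, so $w'\in X'_\rho$. Moreover $w-w'\in N$.

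Finally, suppose that $w\in w_\rho+N$ with $w_\rho\in X'_\rho$, for every $\rho\in(0,\rho_0]$. By unique continuation outside $\Gamma\cap E_{\rho_0}$, the function $w_\rho-w_{\rho_0}$ vanishes outside $\overline{O_1}$, so it belongs to $X'_0$. Hence $w_{\rho_0}\in\bigcap_{\rho>0}X'_\rho=X'_0$. The spaces $X'_\rho+N$ thus decrease to $X'_0+N$, and we conclude as before.
\end{proof}

\section{Quantification of crack density at a fixed frequency}

\subsection{A monotone indicator function}

We return to networks without closed cells. For a compact window $E$, define
\[
\mathcal I_\Gamma(E):=\sigma(F_{\Gamma\cap E}).
\]
This number depends only on the cracks in $E$, and Theorem \ref{ThMain} computes it from the data at one wavenumber. In the absence of pockets,
\[
\mathcal I_\Gamma(\Omb)=\lim_{t\to\infty}\,\lim_{\eps\to0}\ \sigma\big(F_\Gamma:(tA_\Om+\eps I)\big).
\]

\begin{theorem}\label{ThMono}
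Let $\Gamma$, $\tilde\Gamma$ be networks without closed cells, $E$, $\tilde E$ compact sets and $k>0$.
\begin{itemize}
\item[i)] Assume that $\Sigma:=\Gamma\cap E$ is contained in $\tilde\Sigma:=\tilde\Gamma\cap\tilde E$. Then $\vartheta_n(F_\Sigma)\le\vartheta_n(F_{\tilde\Sigma})$ for all $n$, and
\[
\mathcal I_\Gamma(E)\le\mathcal I_{\tilde\Gamma}(\tilde E),
\]
with equality if and only if $\Hc(\R^d\setminus\Sigma)=\Hc(\R^d\setminus\tilde\Sigma)$. In particular, the inequality is strict if $\tilde\Sigma\setminus\Sigma$ contains a piece of Lipschitz hypersurface.
\item[ii)] If $\Gamma\subset\tilde\Gamma$, then $\vartheta_n(F_\Gamma:M)\le\vartheta_n(F_{\tilde\Gamma}:M)$ for all $n$ and all bounded $M\ge\eps I$, $\eps>0$. Thus the regularized indicator is monotone as well.
\end{itemize}
\end{theorem}
\begin{proof}
$i)$ We work in $X_{\tilde\Sigma}$, with $P$ the projection onto $X_\Sigma$. Since $GPG^*\le GG^*$, the inequalities follow from Proposition \ref{PropRep}, the min-max principle and \eqref{Theta}. If the total phases agree, so do all the eigenvalues, because $\Theta$ is strictly increasing. Then $G(I-P)G^*$ has trace zero, and $P=I$ by injectivity of $G$. So equality holds if and only if $X_\Sigma=X_{\tilde\Sigma}$. As $\Pi$ is onto and $\varphi-\Pi\varphi\in\Hloc(\R^d)$, this is equivalent to the equality of the spaces $\Hc$. If $\tilde\Sigma\setminus\Sigma$ contains a piece of hypersurface, multiply a cut-off function supported near one of its points by the characteristic function of one side. The product lies in $\Hc(\R^d\setminus\tilde\Sigma)$ but not in $\Hc(\R^d\setminus\Sigma)$.

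$ii)$ Use the same $\Lambda$ for both networks. The operator of Lemma \ref{LemPar} satisfies
\[
(GQ_MG^*g,g)=\max_{w\in X_\Gamma}\big(2\Re(g,Gw)-b(w,w)-(M^{-1}Gw,Gw)\big),
\]
and the right hand side increases with the space $X_\Gamma$.
\end{proof}

\noindent In the geometry of \cite{ACHN}, it follows that $\mathcal I_\Gamma(\Omb)=0$ if and only if $\Gamma\cap\Om=\emptyset$, for every $k>0$.

\subsection{Comparison with the density of cracks}

A \emph{flat crack} of centre $x_j$ and radius $\ell_j$ is the intersection of $\overline{B(x_j,\ell_j)}$ with a hyperplane through $x_j$. We denote its unit normal by $\nu_j$.

\begin{theorem}\label{ThDensity}
Let $K>0$ and $\kappa\ge2$. Let $\Sigma$ be a finite union of flat cracks $\Gamma_j$ such that the balls $B(x_j,\kappa\ell_j)$ are disjoint and contained in a ball of radius $K/k$. Set $\mathcal D:=\sum_j(k\ell_j)^d$. Then
\[
C^{-1}\mathcal D\le\sigma(F_\Sigma)\le C\,\mathcal D\qquad\mbox{and}\qquad|\sigma(F_\Sigma)-c_d\,\mathcal D|\le\frac{C}{\kappa}\,\mathcal D,
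\]
where $c_2=\pi/8$, $c_3=2/(9\pi)$, and $C$ depends only on $d$ and $K$.
\end{theorem}

\begin{remark}
Suppose that the components of $\Gamma$ which meet $E$ satisfy these hypotheses. By Theorem \ref{ThMono}, the lower bounds hold for $\mathcal I_\Gamma(E)$ with $\mathcal D$ summed over the cracks contained in $E$, and the upper bounds hold with $\mathcal D$ summed over those which meet $E$. The rest of the network plays no role. Some separation is needed for the upper bound: cutting a segment into $m$ equal pieces divides $\mathcal D$ by $m$ without changing the data.
\end{remark}

\begin{proof}
The eigenvalues $\tau_n$ of $GG^*$ are the max-min values of $\|Gw\|^2/b(w,w)$ on $X_\Sigma$. So \eqref{Theta} gives
\begin{equation}\label{MinMax}
\vartheta_n=\max_{\dim Z=n}\ \min_{w\in Z\setminus\{0\}}\ \arg\big(s(w,w)+i\gamma\|Gw\|^2\big).
\end{equation}
The number inside the argument is $\overline{a(w,w)}$, so the phases are invariant under translation and rescaling. We may assume that $k=1$ and that the balls lie in $B_K$. We take $R=K+1$.

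Suppose that $s$ is coercive on a closed subspace $Z\subset X_\Sigma$ of codimension $n_0$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\gamma\|Gw\|^2$ relative to $s$ on $Z$. By \eqref{MinMax}, $\vartheta_{n+n_0}\le\arctan\lambda_n$, with equality if $n_0=0$. Computing $\sum_n\lambda_n$ in an $s$-orthonormal basis, we get
\begin{equation}\label{Trace}
\sigma(F_\Sigma)\le\pi n_0+\sum_n\lambda_n,\qquad
\sum_n\lambda_n=\gamma\int_{\Sp}\ \sup_{w\in Z\setminus\{0\}}\frac{|Gw(\theta)|^2}{s(w,w)}\,ds(\theta).
\end{equation}

\noindent\textbf{Step 1: upper bound.} Let $\omega_j:=B(x_j,2\ell_j)\setminus\Gamma_j$ and $\omega:=\bigcup_j\omega_j$, so that $|\omega|\le C\mathcal D$. All the $\omega_j$ are similar to one connected domain, in which $\mH^1$ is compactly embedded in $\mL^2$. Take $\chi_j\in C_0^\infty(B(x_j,2\ell_j))$ equal to one near $\Gamma_j$, with $0\le\chi_j\le1$ and $|\nabla\chi_j|\le C/\ell_j$. For $w\in X_\Sigma$, let $\langle w\rangle_j$ be its mean over $\omega_j$, and set
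\[
\varphi:=\sum_j\chi_j\,(w-\langle w\rangle_j),\qquad h:=w-\varphi\in\Hloc(\R^d).
\]
Then $w=\Pi\varphi$, and the Poincar\'e--Wirtinger inequality gives
\begin{equation}\label{PW}
\|\varphi\|_{\mL^2(\omega_j)}\le C\ell_j\|\nabla w\|_{\mL^2(\omega_j)},\qquad \|\varphi\|_{\mH^1(\omega)}+\|h\|_{\mH^1(B_R)}\le C\|w\|.
\end{equation}
By \eqref{FarPi}, $Gw(\theta)=-q(\varphi,e^{i\theta\cdot x})$. Hence
\begin{equation}\label{FarBound}
|Gw(\theta)|^2\le C\,\mathcal D\,\|w\|^2 .
\end{equation}
We claim that $\|w\|_{\mL^2(B_R)}\le\|w\|/2$ on a closed subspace $Z$ of codimension $n_0\le C\mathcal D$. Then $s(w,w)\ge\|w\|^2/2$ on $Z$ by \eqref{Garding}, and the upper bound follows from \eqref{Trace} and \eqref{FarBound}.

Consider first small values of $\mathcal D$. Let $\zeta$ solve $-\Delta\zeta-\zeta=h\,1_{B_R}$ with $\overline\zeta$ radiating. Green's formula gives $\|h\|^2_{\mL^2(B_R)}=-q(\varphi,\zeta)$. By H\"older's inequality and the embedding $\mH^2(B_R)\subset\mathrm W^{1,6}(B_R)$, we have $\|\zeta\|_{\mH^1(\omega)}\le C|\omega|^{1/3}\|h\|_{\mL^2(B_R)}$. Together with \eqref{PW} and $\ell_j\le\mathcal D^{1/d}$, this yields
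\[
\|w\|_{\mL^2(B_R)}\le C(\mathcal D^{1/3}+\mathcal D^{1/d})\|w\|.
\]
So we can take $n_0=0$ when $\mathcal D\le\mathcal D_0$, where $\mathcal D_0>0$ depends only on $d$ and $K$.

When $\mathcal D>\mathcal D_0$, it suffices to obtain $n_0\le C$. Fix $\eta>0$. By compactness, a number of linear conditions on $h$ depending only on $\eta$ and $K$ ensures that $\|h\|_{\mL^2(B_R)}\le\eta\|h\|_{\mH^1(B_R)}$. If $\ell_j\le\eta$, then \eqref{PW} gives $\|\varphi\|_{\mL^2(\omega_j)}\le C\eta\|\nabla w\|_{\mL^2(\omega_j)}$. There are at most $(K/\eta)^d$ other cracks. For each of them, compactness in the reference domain gives the same bound under a number of linear conditions depending only on $\eta$. Under all these conditions $\|w\|_{\mL^2(B_R)}\le C\eta\|w\|$, and the claim follows by choosing $\eta$ small.

\medskip
\noindent\textbf{Step 2: the energy for large $\kappa$.} The elements $w\in X_\Sigma$ are the double layer potentials with arbitrary jumps $\mu_j\in\tilde{\mH}^{1/2}(\Gamma_j)$ \cite{McL}. Let $U_j$ be the Laplace double layer potential with jump $\mu_j$. It satisfies $\int\nabla U_j\cdot\nabla\overline\psi\,dx=0$ for $\psi\in\Hc(\R^d)$. Its energy $e_j:=\|\nabla U_j\|^2_{\mL^2(\R^d)}$ is the square of an equivalent norm of $\mu_j$. Set $e:=\sum_je_j$. By scaling, and from the size of the kernel,
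\begin{equation}\label{Dipole}
\|\mu_j\|_{\mL^1}\le C\ell_j^{d/2}e_j^{1/2},\qquad
|U_j(x)|+|x-x_j||\nabla U_j(x)|\le\frac{C\ell_j^{d/2}e_j^{1/2}}{|x-x_j|^{d-1}}\quad\mbox{if }|x-x_j|\ge2\ell_j .
\end{equation}
Assume $\kappa\ge16$ and set $r_j:=\sqrt\kappa\,\ell_j\le K/\sqrt\kappa$. We now take $\chi_j\in C_0^\infty(B(x_j,r_j))$ equal to one on $B(x_j,r_j/2)$, with $0\le\chi_j\le1$ and $|\nabla\chi_j|\le C/r_j$. Set $\varphi_j:=\chi_jU_j$ and $\varphi:=\sum_j\varphi_j$. Since $\varphi$ and $w$ have the same jumps, $w=\Pi\varphi$. By \eqref{Dipole}, the energies of $U_j$ and $\varphi_j$ outside $B(x_j,r_j/2)$ are at most $C(\ell_j/r_j)^de_j\le Ce_j/\kappa$. Hence
\begin{equation}\label{Cut}
\big|\|\nabla\varphi_j\|_{\mL^2}^2-e_j\big|+\|\nabla(\varphi_j-U_j)\|_{\mL^2}^2+\|\varphi_j\|_{\mL^2}^2\le Ce_j/\kappa .
\end{equation}
For the last term we used $\|\varphi_j\|_{\mL^2}\le r_j\|\nabla\varphi_j\|_{\mL^2}$, obtained by integrating along the lines parallel to $\nu_j$ on each side of the crack.

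Let $\psi\in\Hc(\R^d)$. Subtract from $\psi$ its mean over $B(x_j,r_j)$ and extend the result from this ball to a function $\psi_j\in\Hc(\R^d)$ with $\|\nabla\psi_j\|_{\mL^2}\le C\|\nabla\psi\|_{\mL^2(B(x_j,r_j))}$. Then
\[
\int\nabla\varphi_j\cdot\nabla\overline\psi\,dx=\int\nabla(\varphi_j-U_j)\cdot\nabla\overline{\psi_j}\,dx .
\]
Summing over the disjoint balls and using \eqref{Cut}, we get $|q(\varphi,\psi)|\le C(e/\kappa)^{1/2}\|\psi\|_{\mH^1(B_R)}$. By \eqref{Free}, $h:=\varphi-w$ satisfies $\|h\|_{\mH^1(B_R)}\le C(e/\kappa)^{1/2}$, and therefore $|q(h,\varphi)|\le Ce/\kappa$. By \eqref{Ortho}, $a(w,w)=q(\varphi,\varphi)-q(h,\varphi)$. We conclude that
\begin{equation}\label{Energy}
s(w,w)=\big(1+O(1/\kappa)\big)\,e ,
\end{equation}
uniformly in $w$ and in the number of cracks.

\medskip
\noindent\textbf{Step 3: conclusion.} The far field of $w$ satisfies
\[
|Gw(\theta)|=\Big|\sum_j(\theta\cdot\nu_j)\int_{\Gamma_j}\mu_j(y)\,e^{-i\theta\cdot y}\,ds(y)\Big| .
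\]
The maximum of $|\int\mu_j\,ds|^2/e_j$ is attained when $U_j$ has constant normal derivative on $\Gamma_j$. For a unit normal derivative, the jump is given by the classical expressions $2(\ell_j^2-|y-x_j|^2)^{1/2}$ if $d=2$ and $\frac4\pi(\ell_j^2-|y-x_j|^2)^{1/2}$ if $d=3$. The maximum equals the integral of this jump, that is $m_d\ell_j^d$ with $m_2=\pi$ and $m_3=8/3$. Replacing $e^{-i\theta\cdot y}$ by $e^{-i\theta\cdot x_j}$ changes the integral over $\Gamma_j$ by at most $\ell_j\|\mu_j\|_{\mL^1}$, and $\ell_j\le K/\kappa$. With \eqref{Dipole}, we find
\[
\sup_{w\ne0}\frac{|Gw(\theta)|^2}{e}=\big(1+O(1/\kappa)\big)\,m_d\sum_j(\theta\cdot\nu_j)^2\ell_j^d .
\]
For $\kappa\ge\kappa_0(d,K)$, \eqref{Energy} allows us to take $Z=X_\Sigma$ in \eqref{Trace}. This gives
\[
\sum_n\lambda_n=\big(1+O(1/\kappa)\big)\frac{\gamma\,|\Sp|\,m_d}{d}\,\mathcal D=\big(1+O(1/\kappa)\big)\,c_d\,\mathcal D .
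\]
Since $\mathcal D\le(K/\kappa)^d$, the same expansion holds for $\sigma(F_\Sigma)=\sum_n\arctan\lambda_n$. This is the second estimate for $\kappa\ge\kappa_0$. For $2\le\kappa<\kappa_0$ it follows from Step 1.

Finally, fix $\kappa_1\ge2$ such that $C/\kappa_1\le c_d/2$. The concentric cracks of radii $\ell_j/\kappa_1$ form a subset $\Sigma'\subset\Sigma$ which satisfies the hypotheses with $\kappa=\kappa_1$. By Theorem \ref{ThMono}, $\sigma(F_\Sigma)\ge\sigma(F_{\Sigma'})\ge c_d\,\kappa_1^{-d}\,\mathcal D/2$.
\end{proof}

\section{Counting the Relative Transmission Eigenvalues}

Let $\Om$ be a bounded Lipschitz domain such that $\R^d\setminus\Omb$ is connected. The cracks may meet $\partial\Om$ and pockets are allowed. Set $\Sigma:=\Gamma\cap\Omb$ and
\[
V:=\{u\in\mH^1(\R^d\setminus\Sigma)\ |\ u=0\mbox{ almost everywhere outside }\Om\}.
\]
The RTEs $k_1^2\le k_2^2\le\dots$ are the eigenvalues of the Dirichlet integral on $V$ relative to the $\mL^2$ norm, repeated according to multiplicity. They correspond to a Neumann condition on the cracks and a Dirichlet condition on the rest of $\partial\Om$. When $\Gamma\cap\partial\Om=\emptyset$, this is the definition of \cite{ACHN}.

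Let $W$ be the space of radiating $h\in\Hloc(\R^d)$ which solve the Helmholtz equation outside $\Omb$. Neither $W$ nor the form $s$ on $W$ depends on the cracks. For $\eta\ge0$, define
\[
\mathcal Q_\eta(g,h):=\Re(F_\Sigma\,g,g)+s(h,h)-\eta\|h\|^2_{\mL^2(\Om)}
\quad\mbox{on}\quad
\mathcal Z:=\{(g,h)\in\mL^2(\Sp)\times W\,|\,h^\infty=F_\Sigma\,g\}.
\]
By Theorem \ref{ThMain}, this quadratic form is obtained from the data at the wavenumber $k$. The \emph{index} of a form is the largest dimension of a subspace on which it is negative definite.

\begin{theorem}\label{ThRTE}
For every $k>0$, the index of $\mathcal Q_0$ is the number of RTEs in $(0,k^2)$. For $\eta>0$ small enough, the index of $\mathcal Q_\eta$ is the number of RTEs in $(0,k^2]$. In particular, the difference of the two indices is the multiplicity of $k^2$ as an RTE.
\end{theorem}
\begin{proof}
For $(g,h)\in\mathcal Z$, let $w_g\in X_\Sigma$ be the field scattered by $\Sigma$ for the incident wave $v_g$, and set $u:=w_g-h$. The Rellich lemma gives $u\in V$. Moreover $\Pi u=w_g$, so $h=h_u$, where $h_u:=\Pi u-u$. By \eqref{Ortho}, $s(w_g,h)=i\gamma\|F_\Sigma g\|^2$ is purely imaginary. By \eqref{Var}, $s(w_g,w_g)=\Re(F_\Sigma g,g)$. Expanding $q(u,u)=s(u,u)$, we obtain
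\begin{equation}\label{Pull}
\mathcal Q_\eta(g,h)=q(u,u)-\eta\|h_u\|^2_{\mL^2(\Om)} .
\end{equation}

The functions $u$ obtained in this way are dense in $V$. Indeed, let $u\in V$ and $w:=\Pi u$, so that $h_u\in W$. By \eqref{Fixed}, the fields $w_g$ fill the range of $G^*$, which is dense in $X_\Sigma$ because $G$ is injective. Choose $g_m$ with $w_{g_m}\to w$. Let $\mathcal E$ be a continuous $\mH^1$ extension operator from the exterior of $\Om$, and set $h_m:=h_u+\mathcal E(w_{g_m}-w)$. Then $(g_m,h_m)\in\mathcal Z$ and $w_{g_m}-h_m\to u$ in $V$.

The right hand side of \eqref{Pull} is continuous on $V$, so its index on $V$ equals that of $\mathcal Q_\eta$. For $\eta=0$, the min-max principle gives the first claim.

Next, the map $u\mapsto h_u|_\Om$ is injective. Indeed, if $h_u=0$ in $\Om$, then $h_u=0$ by uniqueness for the exterior Dirichlet problem. Then $G\Pi u=0$, so $u=\Pi u=0$. For $\eta>0$, the form \eqref{Pull} is therefore negative definite on the span of the eigenfunctions with $k_p\le k$. On the orthogonal complement of this span $q$ is coercive, so \eqref{Pull} is positive there when $\eta$ is small. This proves the second claim.
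\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}

\begin{proposition}\label{PropNoPocket}
Let $\Gamma$ be a network without closed cells. There is no pocket in either of the following cases:
\begin{itemize}
\item[i)] $\Gamma\cap\partial\Om=\emptyset$ and $\R^d\setminus\Omb$ is connected;
\item[ii)] $\Om$ is convex and $\Gamma$ is a finite disjoint union of compact convex cracks.
\end{itemize}
\end{proposition}
\begin{proof}
Let $K_1$, $K_2$ be compact sets with connected complements such that $K_1\cap K_2$ is empty or convex. In the sphere $\R^d\cup\{\infty\}$, the complement of $K_1\cap K_2$ is simply connected. The Mayer--Vietoris sequence then shows that $K_1\cup K_2$ has connected complement. For $i)$, apply this to $\Omb$ and $\Gamma\setminus\Om$. For $ii)$, add the cracks to $\Omb$ one at a time.
\end{proof}

\begin{proposition}\label{PropSmall}
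Let $\Gamma$ be any network, $\mathcal U$ the unbounded component of its complement, and $\rho>0$. There is $r_0>0$ such that, for all $x\in\R^d$ and $r<r_0$, every $y\in\mathcal U$ with $|y-x|>\rho$ lies in the unbounded component of $\R^d\setminus(\Gamma\cup\overline{B(x,r)})$.
\end{proposition}
\begin{proof}
Each Lipschitz domain $D_i$ of Definition \ref{DefNet} is a finite union of connected sets $S$ of diameter less than $\rho/2$. The sets $\overline S\setminus\Gamma$ are connected and cover $B_R\setminus\Gamma$. Join each of those which lie in $\mathcal U$ to $\R^d\setminus B_R$ by a path in $\mathcal U$. These finitely many paths and $\R^d\setminus B_R$ are at a distance $\eta>0$ from $\Gamma$. Set $r_0:=\min(\eta,\rho)/2$.

If $\overline{B(x,r)}$ meets $\Gamma$, it avoids the paths and $\R^d\setminus B_R$. It also avoids any set $\overline S\setminus\Gamma$ containing $y$, which proves the claim. If $\overline{B(x,r)}$ does not meet $\Gamma$, a path from $y$ to infinity in $\mathcal U$ can be diverted along a slightly larger sphere.
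\end{proof}

\end{document}
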